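\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\zh}{\hat{\bf z}}
\begin{document}
\begin{frontmatter}
\title{Transition rates of a relativistic atom near arbitrary
magnetodielectric material: Optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how fast a dispersive and absorbing medium can make a moving
atom change its state. The medium is uniform along the trajectory and stays
at least a distance $R$ from it; its cross section and its dispersion are
arbitrary. We show that the Green tensor obeys a family of sum rules along
the Doppler line. For a dipole parallel to the velocity, they give the exact
supremum of the spontaneous excitation rate at every speed and transition
frequency. For any orientation, they give material-independent bounds on the
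excitation rate and on the low-frequency part of the decay rate. In the
ultrarelativistic limit, the largest laboratory-frame value of each of these
two rates tends to $|{\bf d}_t|^2/(\sqrt2\,\pi\varepsilon_0\hbar R^3)$, where
${\bf d}_t$ is the transverse dipole moment. Structures that approach the
optimal values are constructed.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The lifetime of an atom depends both on its motion and on its surroundings.
In free space, once the R\"ontgen interaction is included, uniform motion
only divides the decay rate by the Lorentz factor
$\gamma$~\cite{Wilkens,Boussiakou,Cresser}. Near matter, a second process
becomes possible. Through the anomalous Doppler effect, a ground-state atom
can emit a quantum and become excited at the expense of its kinetic
energy~\cite{Frolov}.

Shafieiyan, Amooghorban and Mahdifar~\cite{SAM} expressed the decay rate of a
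relativistic atom near an absorbing magnetodielectric as an integral of the
Green tensor. They evaluated it in vacuum and left material environments to
numerical study. The excitation channel is absent from their rotating-wave
treatment. Rates and forces have been calculated for particular media, among
them dielectric and metallic surfaces~\cite{Pieplow,Klatt,Lannebere} and a
dissipative bulk dielectric~\cite{Lang}. Recently, Reiche \textit{et
al.}~\cite{Reiche} treated general translationally invariant bodies at
nonrelativistic speed. In all these works, the answer must be computed anew
from the Green tensor of each structure.

Results that cover whole classes of structures are known for other sources.
Shim \textit{et al.}~\cite{Shim} bounded the frequency-averaged emission of a
dipole at rest. Yang \textit{et al.}~\cite{Yang} bounded the emission of a
free electron in terms of $|\chi|^2/\im\chi$, a factor that diverges for a
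lossless material. Xie \textit{et al.}~\cite{Xie} and Zhao~\cite{Zhao}
obtained finite bounds on the coupling of an electron to a photonic mode.
Baturin and Kanareykin~\cite{Baturin} showed that the energy lost by a point
charge moving at the speed of light in a channel does not depend on the wall
material. None of these results limits the transition rates of a moving atom.

The question addressed here is how large those rates can be made. We allow
any medium that is uniform along the trajectory and no closer than $R$, and
obtain three results which, to our knowledge, are new.
(i) For a longitudinal dipole, the supremum of the excitation rate is found
exactly at every speed, Eq.~(\ref{long}).
(ii) For any dipole, the excitation rate has a bound with no material
parameter, Eq.~(\ref{general}). So does the rate of decay into quanta below
any cutoff less than half the maximal Doppler frequency of free space,
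Eq.~(\ref{Cdown}).
(iii) As $\gamma\to\infty$, the suprema of these two rates converge to one
nonzero constant, Eq.~(\ref{ultra}).

The plan is as follows. Section~\ref{S2} specifies the media and the rates.
In Sec.~\ref{S3} we continue the Green tensor along the Doppler line and
derive the sum rules. They are applied to a longitudinal dipole in
Sec.~\ref{S4} and to a general dipole in Sec.~\ref{S5}. Section~\ref{S6}
contains the conclusions.

\section{Basic equations for a moving atom}\label{S2}
We set $\hbar=c=\varepsilon_0=1$; a rate is returned to SI units by dividing
it by $\varepsilon_0\hbar$. The atom moves along the $z$ axis with speed
$0<v<1$. Its rest-frame transition frequency is $\omega_0>0$, and its
rest-frame dipole matrix element is ${\bf d}=({\bf d}_t,d_z)$, where $t$
denotes the transverse part. The medium is at rest and in its ground state.

For fields $\Psi=({\bf E},{\bf H})$ proportional to $e^{i(kz-\omega t)}$, the
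Green operator of Maxwell's equations is
\begin{equation}\label{green}
\cG(k,\omega)=(D+kA-\omega M)^{-1},
\end{equation}
where
\begin{equation}
D\Psi=(i\nabla_t\times{\bf H},-i\nabla_t\times{\bf E}),\qquad
A\Psi=(-\zh\times{\bf H},\zh\times{\bf E}),
\end{equation}
and $M=1+\chi={\rm diag}(\varepsilon_t,\varepsilon_z,\mu_t,\mu_z)$. The
operators act on square-integrable functions of the transverse position
$\bm\rho$. The operator $D$ is self-adjoint, $A$ is Hermitian, and $A^2=1$ on
transverse fields. The electric block of $\cG$ is $\omega$ times the usual
Green tensor. For an operator $T$ we write $\im T=(T-T^\dagger)/2i$.

The disc $\rho<R$ is empty. Outside it we use the oscillator model of
Refs.~\cite{SAM,Huttner},
\begin{equation}\label{chi}
\chi(\bm\rho,\omega)=\int_0^\infty
\frac{g^2(\bm\rho,\xi)\,d\xi}{\xi^2-\omega^2}.
\end{equation}
Here $g^2$ is any real, symmetric, nonnegative matrix with the block
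structure of $M$. This includes isotropic media, as well as anisotropic media
that have $z$ as a principal axis. For $\im\omega\ge0$ and $\omega\neq0$, we
take $\chi$ to be bounded in $\bm\rho$ and continuous in $\omega$, uniformly
in $\bm\rho$. As usual in macroscopic quantum electrodynamics, some
absorption is kept: $\omega\im\chi\ge\delta_0(\omega)>0$ for $\rho>R$ and
real $\omega\ne0$. Empty or lossless regions are limits of this case. Our
bounds do not involve $\delta_0$, so they also apply to half spaces, slabs
and fibers. The symbol $\sup$ will mean the supremum over all these media.

The inverse (\ref{green}) exists for real $k$ and real $\omega\neq0$. Indeed,
$(D+kA-\omega M)\Psi=f$ implies
$\delta_0\|\Psi\|^2_{\rho>R}\le\|f\|\|\Psi\|$. Multiply $\Psi$ by a smooth
cutoff equal to one on the disc. The product has compact support and solves
the vacuum equations with a source of norm $O(\|f\|+\|\Psi\|_{\rho>R})$. It
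is recovered from this source by a vacuum fundamental solution, which is a
bounded operator on bounded regions. Hence $\|\Psi\|=O(\|f\|)$, and the same
argument applies to the adjoint.

Let $\ell(\Psi)=\langle j,\Psi\rangle$, with $j$ supported in the disc. Since
$\im\cG=\cG\,(\omega\im\chi)\,\cG^\dagger$, its spectral weight can be
written as
\begin{equation}\label{weight}
S[\ell]\equiv\langle j,\im\cG\,j\rangle=\sum_i|\ell(\Psi_i)|^2,\qquad
\Psi_i=\cG\,(\omega\im\chi)^{1/2}\phi_i ,
\end{equation}
where $\{\phi_i\}$ is an orthonormal basis. The fields $\Psi_i$ are radiated
by noise currents outside the disc. Therefore $\sqrt S$ obeys the triangle
inequality, and $S[\ell]$ depends only on the values of $\ell$ on vacuum
solutions in the disc. Each Cartesian component $u$ of such a solution
satisfies $\nabla_t^2u=\kappa^2u$ with $\kappa^2=k^2-\omega^2$, so that
\begin{equation}\label{mean}
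\int\frac{d\varphi}{2\pi}\,u=I_0(\kappa\rho)\,u(0),\qquad
\int\frac{d\varphi}{2\pi}\,\hat{\bm\rho}\,u
=\frac{I_1(\kappa\rho)}{\kappa}\,\nabla_tu(0).
\end{equation}
Here $I_m$, and later $K_m$, are modified Bessel functions. In particular,
field values on the axis are functionals of the above kind.

Per unit laboratory time, the atom couples to the rest-frame electric field
divided by $\gamma$, that is, to
\begin{equation}\label{coupling}
\ell_d=\gamma^{-1}d_z^*E_z(0)
+{\bf d}_t^*\cdot({\bf E}+v\zh\times{\bf H})(0).
\end{equation}
The magnetic term is the R\"ontgen interaction. The ground-state correlation
function of $\ell_d$ along the trajectory is
$(2\pi^2)^{-1}\int_0^\infty d\omega\int dk\,\omega S[\ell_d]\,
e^{-i(\omega-kv)t}$. The golden rule selects $\omega-kv=-\omega_0/\gamma$ for
excitation. For decay it selects $\omega-kv=\omega_0/\gamma$, with ${\bf d}$
conjugated. Because $\cG(-k,-\omega)=-\overline{\cG(k,\omega)}$, both
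processes can be placed on the single Doppler line
\begin{equation}\label{line}
k=a+\frac{\omega}{v},\qquad a=\frac{\omega_0}{\gamma v},\qquad
\kappa^2=a^2+\frac{2a\omega}{v}+\frac{\omega^2}{\gamma^2v^2}.
\end{equation}
The laboratory-frame rates are then
\begin{equation}\label{rates}
\Gamma_\uparrow=\frac1{\pi v}\int_0^\infty d\omega\,\omega\,S[\ell_d],\qquad
\Gamma_\downarrow(\omega_c)=\frac1{\pi v}\int_{-\omega_c}^0
d\omega\,|\omega|\,S[\ell_d].
\end{equation}
Here $\Gamma_\downarrow(\omega_c)$ counts decays in which the emitted quantum
has laboratory frequency below $\omega_c$. The total
$\Gamma_\downarrow(\infty)$ is the rate of Ref.~\cite{SAM} with recoil
neglected.

\section{Sum rules along the Doppler line}\label{S3}
The usual sum rules rest on analyticity in $\omega$ at fixed real $k$. On the
line (\ref{line}), $k$ becomes complex together with $\omega$, and
$\im k>\im\omega$. The operator $\omega M-kA$ then has no definite imaginary
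part, even in vacuum. We restore positivity by rescaling the transverse and
longitudinal fields differently. This step is suggested by the known relation
between the phase and group velocities of a uniform
waveguide~\cite{Haus,Loh}, and by the bound on the energy velocity in passive
media~\cite{Welters}.

Define
\begin{equation}
b=\frac{1-v}{v},\qquad n=k-\omega=a+b\omega .
\end{equation}
We use two choices of a scalar $\lambda$ and a diagonal matrix $Q$, acting on
$({\bf E}_t,E_z,{\bf H}_t,H_z)$, for which
\begin{equation}\label{rescale}
\lambda\,Q(D+kA-\omega M)Q=D-B .
\end{equation}
They are easily verified, since $D$ connects only ${\bf E}_t$ with $H_z$ and
$E_z$ with ${\bf H}_t$. The first choice is $\lambda=\omega$ and
$Q={\rm diag}(1/k,1,1/\omega,k/\omega)$, with
\begin{equation}\label{B1}
B={\rm diag}\Big(\frac{\omega^2}{k^2}\varepsilon_t,\;
\omega^2\varepsilon_z,\;\mu_t,\;k^2\mu_z\Big)-A,\qquad w=\omega^2 .
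\end{equation}
It is used in the quadrant $\im\omega>0$, $\re\omega>0$. The second is
$\lambda=1/n$ and $Q={\rm diag}(1,n,1,n)$, with
\begin{equation}\label{B2}
B=\Big[\frac{\omega}{n}(M_t-A)\oplus n\omega M_z\Big]-A,\qquad w=n\omega ,
\end{equation}
where $M_t$ and $M_z$ are the transverse and longitudinal blocks of $M$. It
is used in the larger quadrant $\im\omega>0$, $\re\omega>-a/2b$. In each
case, the variable $w$ maps the quadrant conformally onto the upper half
plane.

In both cases $\im B\ge0$. To see this, note that
\begin{equation}
\im\frac{\zeta}{\xi^2-\omega^2}
=\frac{\xi^2\im\zeta-|\omega|^4\im(\zeta/\omega^2)}{|\xi^2-\omega^2|^2}.
\end{equation}
By Eq.~(\ref{chi}), $\im(\zeta\chi)\ge0$ whenever $\im\zeta\ge0$ and
$\im(\zeta/\omega^2)\le0$. The four coefficients in Eq.~(\ref{B1}) meet these
conditions because $0<\arg k<\arg\omega<\pi/2$. The two coefficients in
Eq.~(\ref{B2}) meet them because $\im(\omega/n)>0$ and $\im(n\omega)>0$. For
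the vacuum part of Eq.~(\ref{B2}) we also use $1-A\ge0$.

Moreover, $\cG$ exists throughout the larger quadrant. At a given point,
repeat the second rescaling with $n_\theta=k-\theta\omega$ in place of $n$,
where $\theta<1$ is close to one. Then $M_t-A$ becomes $M_t-\theta A$, and
\begin{equation}
\im B\ge\min\{(1-\theta)\im(\omega/n_\theta),\ \im(n_\theta\omega)\}>0,
\end{equation}
which gives invertibility. Thus
$(D-B)^{-1}=\lambda^{-1}Q^{-1}\cG Q^{-1}$ is analytic for $\im w>0$. By
Sec.~\ref{S2}, it is continuous up to the real side of the quadrant, except
possibly at $\omega=0$.

We now use the fact that the disc is empty. There, $B$ equals a constant
Hermitian matrix plus $\sum_j\beta_j(w)\Pi_j$, where the $\Pi_j$ are constant,
mutually orthogonal projectors and $\im\beta_j>0$. In the first case,
$\beta_j=\omega^2/k^2$, $w$ and $k^2$ on ${\bf E}_t$, $E_z$ and $H_z$. In the
second, $\beta_j=2\omega/n$ on transverse fields with $A\Psi=-\Psi$, and
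$\beta_j=w$ on longitudinal fields.

Fix a real point $w_*$ at which the $\beta_j$ are real and analytic, and a
test field $f=\sum_jf_j$ supported in the disc, with $f_j=\Pi_jf$. Let
$C=\sum_j[\beta_j(w)-\beta_j(w_*)]\Pi_j$ in the disc and $C=0$ outside, and
put
\begin{equation}
\psi=(D-B)^{-1}Cf,\qquad h(w)=\langle f,C(f+\psi)\rangle .
\end{equation}
Since $\im B\ge\im C$, we have
$\im\langle\psi,Cf\rangle=-\langle\psi,\im B\,\psi\rangle
\le-\langle\psi,\im C\,\psi\rangle$. Hence
$\im\langle\psi,C(f+\psi)\rangle\le0$, and
\begin{equation}
\im h\ge\sum_j\im\beta_j\,\|\Pi_j(f+\psi)\|^2_{\rho<R}.
\end{equation}
The Cauchy--Schwarz inequality now gives $|h|^2\le Z\im h$, so that
\begin{equation}\label{julia}
0\le\im h\le Z,\qquad
Z=\sum_j\frac{|\beta_j(w)-\beta_j(w_*)|^2}{\im\beta_j(w)}\,\|f_j\|^2 .
\end{equation}
At $w=w_*+i\eta$, we have $Z=\eta\sum_j\beta_j'(w_*)\|f_j\|^2+o(\eta)$. On the
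other hand, $\im h$ is a nonnegative harmonic function, so it dominates the
Poisson integral of its boundary values:
\begin{equation}
\frac{\im h(w_*+i\eta)}{\eta}\ge\frac1\pi\int
\frac{\im h(w)\,dw}{(w-w_*)^2+\eta^2}.
\end{equation}
We keep only the part of the boundary where $\omega$ is real. There $C$ is
Hermitian and $\im h=\lambda^{-1}S[\langle Q^{-1}Cf,\cdot\rangle]$. Letting
$\eta\to0$, monotone convergence yields
\begin{equation}\label{sumrule}
\frac1\pi\int\frac{dw}{\lambda}\;
S\Big[\sum_j\frac{\beta_j(w)-\beta_j(w_*)}{w-w_*}
\langle Q^{-1}f_j,\cdot\,\rangle\Big]
\le\sum_j\beta_j'(w_*)\,\|f_j\|^2 .
\end{equation}
The last steps follow the classical Julia--Carath\'eodory argument for the
boundary derivative of a Herglotz function. The medium does not appear on the
right-hand side of Eq.~(\ref{sumrule}).

\section{Optimal excitation rate of a longitudinal dipole}\label{S4}
Let ${\bf d}_t=0$. We use the first rescaling and mark by a star the
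quantities evaluated at a frequency $\omega_*>0$. For a vacuum solution,
$\nabla\cdot{\bf E}=0$ and Eq.~(\ref{mean}) show that the angular average of
$E_\rho$ is $-i(k/\kappa)I_1(\kappa\rho)E_z(0)$. We take the purely electric
test field
\begin{equation}
f=I_0(\kappa_*\rho)\,\zh
-i\frac{k_*^2}{\kappa_*}I_1(\kappa_*\rho)\,\hat{\bm\rho}.
\end{equation}
The functional in Eq.~(\ref{sumrule}) then equals
$2\pi W(\omega,\omega_*)E_z(0)$, and the right-hand side equals
$2\pi W(\omega_*,\omega_*)$, where
\begin{align}
W(\omega,\omega')&=\int_0^R\rho\,d\rho\,\Big[I_0(\kappa\rho)I_0(\kappa'\rho)
+\nu\,\frac{I_1(\kappa\rho)I_1(\kappa'\rho)}{\kappa\kappa'}\Big],\label{W}\\
\nu&=\frac{\omega^2k'^2-\omega'^2k^2}{\omega^2-\omega'^2}
=a^2+\frac{2a}{v}\frac{\omega\omega'}{\omega+\omega'} .
\end{align}
Consequently,
\begin{equation}\label{sumlong}
\int_0^\infty d\omega\,W(\omega,\omega_*)^2\,S[E_z(0)]
\le\tfrac14W(\omega_*,\omega_*).
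\end{equation}

To turn this into a bound on the rate, we show that
\begin{equation}\label{geom}
W(\omega,\omega')\ge W(\bar\omega,\bar\omega),\qquad
\bar\omega=\sqrt{\omega\omega'}.
\end{equation}
It suffices to prove that the integrand of Eq.~(\ref{W}) increases with
$s=\omega+\omega'\ge2\bar\omega$ at fixed $\bar\omega$. Put
$\Sigma=\kappa^2+\kappa'^2$ and $P=\kappa^2\kappa'^2$. By Eq.~(\ref{line}),
$\kappa^2$ is a quadratic in $\omega$ with positive coefficients, and
\begin{equation}\label{derivs}
\partial_sP\ge0,\qquad\partial_s\Sigma\ge\frac{2a}{v},\qquad
\partial_s\nu\ge-\frac{a}{2v}.
\end{equation}
Let $x=\kappa\rho$ and $x'=\kappa'\rho$, and let $j_i$ be the positive zeros
of $J_0$. The product
\begin{equation}
I_0(x)I_0(x')=\prod_i\big(1+\rho^2\Sigma/j_i^2+\rho^4P/j_i^4\big)
\end{equation}
increases with both $\Sigma$ and $P$. So does $I_1(x)I_1(x')/xx'$, by the
analogous product over the zeros of $J_1$. Next, apply Chebyshev's sum
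inequality with the weights $j_i^{-2}$, whose sum is $1/4$, to the increasing
sequences $j_i^2/(j_i^2+x^2)$ and $j_i^2/(j_i^2+x'^2)$. Together with
$\sum_i(j_i^2+x^2)^{-1}=I_1(x)/[2xI_0(x)]$, it gives
\begin{equation}
\partial_\Sigma[I_0(x)I_0(x')]
=\sum_i\frac{\rho^2j_i^2\,I_0(x)I_0(x')}{(j_i^2+x^2)(j_i^2+x'^2)}
\ge\frac{I_1(x)I_1(x')}{\kappa\kappa'}.
\end{equation}
By Eq.~(\ref{derivs}), the growth of the first term of Eq.~(\ref{W})
therefore outweighs the decrease of $\nu$. This proves Eq.~(\ref{geom}).

We now choose $\omega_*$ to minimize $W(\omega,\omega)/\omega$. A minimum $m$
exists, because this ratio diverges at zero and at infinity.
Equation~(\ref{geom}) gives $W(\omega,\omega_*)^2\ge m^2\omega\omega_*$, and
Eq.~(\ref{sumlong}) becomes
\begin{equation}\label{quarter}
\int_0^\infty d\omega\,\omega\,S[E_z(0)]\le\frac1{4m}.
\end{equation}

It remains to show that this value is approached. For an axially symmetric
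wall, let $Y$ and $Y_w$ be the ratios $iH_\varphi/E_z$ at $\rho=R$ for the
regular interior and the decaying exterior symmetric TM solutions. Inside,
$Y=\omega I_1(\kappa R)/[\kappa I_0(\kappa R)]$. Let
$U=I_0(\kappa R)E_z(0)$ be the average of $E_z$ on the wall. The source
conjugate to $U$ is a ring across which $iH_\varphi$ jumps by $1/(2\pi R)$,
and hence
\begin{equation}\label{ring}
S[U]=\frac1{2\pi R}\,\im\frac1{Y_w-Y}.
\end{equation}
Let $\chi_D=(1-i\omega R)^{-1}$ be a Debye susceptibility, and consider the
isotropic structure
\begin{equation}
\begin{aligned}
\varepsilon&=1-\frac{\Lambda}{\delta\,\omega(\omega+i\eta)},&\mu&=1+\chi_D
&&(R<\rho<R+\delta),\\
\varepsilon&=1+\chi_D,&\mu&=1+N\chi_D&&(\rho>R+\delta),
\end{aligned}
\end{equation}
with $\Lambda=\omega_*Y(\omega_*)$. All these responses have the form
(\ref{chi}). In the outer region $E_z\propto K_0(\kappa_e\rho)$, with
$\kappa_e^2=k^2-\varepsilon\mu\omega^2$ and $\re\kappa_e>0$. There
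$iH_\varphi/E_z=-\omega\varepsilon K_1/(\kappa_eK_0)$, which vanishes as
$N\to\infty$. In the shell,
\begin{equation}
\rho^{-1}\partial_\rho(\rho\,iH_\varphi)=\omega\varepsilon E_z,\qquad
\partial_\rho E_z=\Big(\frac{k^2}{\omega\varepsilon}-\omega\mu\Big)iH_\varphi ,
\end{equation}
so the subsequent limit $\delta\to0$ gives $Y_w=\Lambda/(\omega+i\eta)$.

For small $\eta$, Eq.~(\ref{ring}) has a Lorentzian peak at $\omega_*$. To
find its area, define
\begin{equation}
\cI_l(\kappa)=\int_0^RI_l(\kappa\rho)^2\rho\,d\rho
=\frac{R^2}{2}\big[I_l^2-I_{l-1}I_{l+1}\big](\kappa R),
\end{equation}
so that $W(\omega,\omega)=\cI_0+ak\,\cI_1/\kappa^2$. With the Bessel
functions taken at $\kappa R$, we have $\cI_0+\cI_1=RI_0I_1/\kappa$ and
$\partial_{\kappa^2}[I_1/(\kappa I_0)]=-\cI_1/(\kappa^2RI_0^2)$. These give
\begin{equation}
\frac{d(\omega Y)}{d\omega}=\frac{2\omega\,W(\omega,\omega)}{R\,I_0^2}.
\end{equation}
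As $\eta\to0$, the peak therefore contributes
$\omega_*/[4W(\omega_*,\omega_*)]=1/(4m)$ to the left-hand side of
Eq.~(\ref{quarter}). By Fatou's lemma, applied to each of the three limits,
the supremum is at least this large. We have thus obtained, for every speed
and every transition frequency,
\begin{equation}\label{long}
\boxed{\;\sup\Gamma_\uparrow=C_z|d_z|^2,\qquad
C_z=\frac1{4\pi v\gamma^2}\,\max_{\omega>0}\,
\frac{\omega}{\cI_0(\kappa)+ak\,\cI_1(\kappa)/\kappa^2}\;}
\end{equation}
with $k$ and $\kappa$ given by Eq.~(\ref{line}). The supremum is the same
when only isotropic media are allowed.

Since $\omega/v\le\gamma\kappa$ and
$\cI_0\ge R^2/2+\kappa^2R^4/8\ge\kappa R^3/2$, Eq.~(\ref{long}) implies
$C_z\le1/(2\pi\gamma R^3)$. The proper excitation rate of a longitudinal
dipole thus never exceeds $|d_z|^2/(2\pi\varepsilon_0\hbar R^3)$. For
$aR\gg1$, the maximum lies at $\omega\simeq v/(2R)$, and
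$C_z\simeq a^2e^{-2aR-1}/(4\gamma^2R)$.

\section{Radiative limits for an arbitrary dipole}\label{S5}
Write ${\bf d}_t=|{\bf d}_t|\,{\bf e}$ and
$X_\pm={\bf e}^*\cdot({\bf E}\pm\zh\times{\bf H})(0)$. The transverse part of
Eq.~(\ref{coupling}) is $|{\bf d}_t|[(1+v)X_++(1-v)X_-]/2$. Suppose that one
of the integrals (\ref{rates}) is bounded by $C_z$, $C_+$ and $C_-$ when
$\ell_d$ is replaced by $E_z(0)/\gamma$, $X_+$ and $X_-$. The triangle
inequality then gives
\begin{equation}\label{general}
\sqrt\Gamma\le|d_z|\sqrt{C_z}+|{\bf d}_t|
\Big(\frac{1+v}2\sqrt{C_+}+\frac{1-v}2\sqrt{C_-}\Big).
\end{equation}

To find the constants, we use the second rescaling with $w_*=0$.
Equation~(\ref{sumrule}) reads
\begin{equation}\label{sum2}
\frac1\pi\int_{-a/2b}^\infty d\omega\,\sigma\,
S\Big[\Big\langle\frac{2f_t}{n}+f_z,\cdot\Big\rangle\Big]
\le\frac{2\|f_t\|^2}{a^2}+\|f_z\|^2,\qquad
\sigma=\frac{a+2b\omega}{a+b\omega},
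\end{equation}
where $f_t$ is transverse with $Af_t=-f_t$, and $f_z$ is longitudinal. The
range of integration includes negative frequencies, that is, decay. In
vacuum, Maxwell's equations give
\begin{equation}\label{grad}
-i(\nabla_tE_z\pm\zh\times\nabla_tH_z)
=(k\pm\omega)({\bf E}_t\pm\zh\times{\bf H}).
\end{equation}
For real radial profiles $\alpha_0$ and $\alpha_1$, we choose
\begin{equation}
f_t=\frac a2\,\alpha_0\,({\bf e},-\zh\times{\bf e}),\qquad
\langle f_z,\Psi\rangle=-i\int d^2\rho\;\alpha_1\,
{\bf e}^*\cdot(\hat{\bm\rho}E_z\pm\hat{\bm\varphi}H_z),
\end{equation}
and we abbreviate
\begin{equation}
L_0=\int_0^R\!\alpha_0I_0(\kappa\rho)\,\rho\,d\rho,\qquad
L_1=\int_0^R\!\alpha_1\frac{I_1(\kappa\rho)}\kappa\,\rho\,d\rho,
\end{equation}
and $|\alpha|^2=\int_0^R\alpha^2\rho\,d\rho$. Equations~(\ref{mean}),
(\ref{sum2}) and (\ref{grad}) lead to
\begin{align}
\int d\omega\,\sigma\Big[\frac anL_0+(k+\omega)L_1\Big]^2S[X_+]
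&\le\tfrac12\big(|\alpha_0|^2+|\alpha_1|^2\big),\label{Tp}\\
\int d\omega\,\sigma\,n^2L_1^2\,S[X_-]&\le\tfrac12|\alpha_1|^2,\label{Tm}\\
\int d\omega\,\sigma\,L_0^2\,S[E_z(0)]&\le\tfrac12|\alpha_0|^2.\label{Tz}
\end{align}
The first line uses the upper sign. The second uses the lower sign and
$f_t=0$. The third uses the electric test field $\alpha_0\zh$ alone.

Consider excitation first. For $\omega>0$ we have $\sigma\ge1$,
$\kappa\ge a$ and $a/n\ge1-b\omega/a$. With $\cI_l=\cI_l(a)$, introduce the
two-component vectors
\begin{equation}
{\bf p}=\big(\sqrt{\cI_0},\sqrt{\cI_1}\big),\qquad
{\bf q}=\big(-(1-v)\sqrt{\cI_0},\,(1+v)\sqrt{\cI_1}\big).
\end{equation}
Let ${\bf x}=(x_0,x_1)$ be the unit vector that bisects the angle between
them. Its components are nonnegative, because $|{\bf q}|\ge(1-v)|{\bf p}|$.
For $\alpha_l=x_lI_l(a\rho)/\sqrt{\cI_l}$, the bracket in Eq.~(\ref{Tp}) is
at least ${\bf x}\cdot{\bf p}+\omega\,{\bf x}\cdot{\bf q}/(av)$. Both terms
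are positive, so its square is at least
\begin{equation}
\frac{4\omega}{av}({\bf x}\cdot{\bf p})({\bf x}\cdot{\bf q})
=\frac{2\omega}{av}\big(|{\bf p}||{\bf q}|+{\bf p}\cdot{\bf q}\big).
\end{equation}
In Eq.~(\ref{Tm}) we take $\alpha_1=I_1(a\rho)$ and use $n^2\ge4ab\omega$. It
follows that $\Gamma_\uparrow$ obeys Eq.~(\ref{general}) at every speed, with
$C_z$ from Eq.~(\ref{long}) and
\begin{equation}\label{Cup}
C_+=\frac{a}{4\pi(|{\bf p}||{\bf q}|+{\bf p}\cdot{\bf q})},\qquad
C_-=\frac{a}{8\pi(1-v)\,\cI_1(a)} .
\end{equation}

For decay, let $\omega_D=a/b=\gamma(1+v)\omega_0$ be the maximal Doppler
frequency of free space, and take $\omega_c<\omega_D/2$. Define
\begin{equation}
\Delta=\Big(1-\frac{2\omega_c}{\omega_D}\Big)
\Big(1-\frac{aR}{\sqrt8}\Big)r^2,\qquad r=1-\frac{a\omega_cR^2}{4v}.
\end{equation}
We may assume that $r>0$ and $aR<\sqrt8$, since $R$ can always be replaced by
a smaller radius. For $-\omega_c<\omega<0$ we have $a/2\le n\le a$,
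$\sigma\ge1-2\omega_c/\omega_D$ and
$\kappa^2=n(k+\omega)\ge-2a\omega_c/v$. Choose $\alpha_0=1/R$ and
$\alpha_1=-\sqrt2\rho/R^2$. Then $|\alpha_0|^2=|\alpha_1|^2=1/2$, and
\begin{equation}
L_0=\frac R2\Phi_1,\qquad L_1=-\frac{R^2}{4\sqrt2}\Phi_2,\qquad
\Phi_l=l!\,\Big(\frac2{\kappa R}\Big)^lI_l(\kappa R).
\end{equation}
If $k+\omega\ge0$, then $\kappa$ is real and $\Phi_1\ge\Phi_2\ge1$.
Otherwise, Poisson's integral and $\cos y\ge1-y^2/2$ give
$\Phi_{1,2}\ge1+\kappa^2R^2/8\ge r$. Since $k+\omega\le a-2|\omega|$, the
bracket in Eq.~(\ref{Tp}) is in either case at least
\begin{equation}
\frac{rR}2\Big(1-\frac{aR}{\sqrt8}+\frac{|\omega|R}{\sqrt2}\Big).
\end{equation}
Its square, multiplied by $\sigma$, is at least $\Delta R^3|\omega|/\sqrt2$.
In Eqs.~(\ref{Tm}) and (\ref{Tz}) we simply use $|\omega|\le\omega_c$. Hence
$\Gamma_\downarrow(\omega_c)$ obeys Eq.~(\ref{general}) with
\begin{equation}\label{Cdown}
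C_+=\frac1{\sqrt2\,\pi vR^3\Delta},\qquad
C_-=\frac{32\,\omega_c}{\pi va^2R^4\Delta},\qquad
C_z=\frac{\omega_c}{\pi v\gamma^2R^2\Delta}.
\end{equation}

Now let $\gamma\to\infty$ at fixed $\omega_0$ and $R$, with
$\omega_c/\gamma\to0$. Then $a\simeq\omega_0/\gamma$,
$1-v\simeq1/(2\gamma^2)$ and $\Delta\to1$. Also $|{\bf p}|\to R/\sqrt2$,
$|{\bf q}|\simeq aR^2/2$ and ${\bf p}\cdot{\bf q}=O(a^2)$. For both rates,
therefore, $C_+\to1/(\sqrt2\pi R^3)$, while $C_z$ and $(1-v)^2C_-$ tend to
zero.

To show that this limit is optimal, fill the region $\rho>R$ with the
uniaxial medium
\begin{equation}
\varepsilon_t=\mu_t=m_t=1+N\chi_D,\qquad
\varepsilon_z=\mu_z=m_z=1+\chi_D .
\end{equation}
The fields ${\bf E}\pm i{\bf H}$ decouple, and so do different angular
momenta. Hence $S[\ell_d]$ contains no cross terms between $E_z(0)$, $X_+$
and $X_-$. By rotation and reflection symmetry, $S[X_+]$ does not depend on
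${\bf e}$. Put ${\bf F}=({\bf E}+i{\bf H})/\sqrt2$ and $F_\pm=F_x\pm iF_y$,
and take the circular polarization for which $X_+=F_+(0)$. Maxwell's
equations become
\begin{equation}
(k\pm\omega m_t)F_\pm=-i(\partial_x\pm i\partial_y)F_z,\qquad
\nabla_t^2F_z=\kappa_e^2F_z,
\end{equation}
where $\kappa_e^2=(m_z/m_t)(k^2-\omega^2m_t^2)$. Inside the disc they hold
with $m_t=m_z=1$. The relevant solutions are
$F_z\propto I_1(\kappa\rho)e^{-i\varphi}$ inside and
$F_z\propto K_1(\kappa_e\rho)e^{-i\varphi}$ outside. At the wall, their
ratios $F_\varphi/F_z$ are
\begin{equation}
Y=\frac\kappa{2I_1}\Big[\frac{I_2}{k-\omega}-\frac{I_0}{k+\omega}\Big],
\qquad
Y_w=\frac{\kappa_e}{2K_1}\Big[\frac{K_0}{k+\omega m_t}
-\frac{K_2}{k-\omega m_t}\Big].
\end{equation}
Equation~(\ref{ring}) holds again, now for the amplitude $U$ defined by
$F_z=Ue^{-i\varphi}$ at the wall, and $X_+=-i\kappa U/[(k+\omega)I_1]$.

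In terms of positive frequencies, the two rates are evaluated at
$k=(\omega\pm\omega_0/\gamma)/v$, and both lines tend to $k=\omega$. The
above expressions are continuous there, with $X_+\to-iU/(\omega R)$ and
$Y\to\omega R/4-1/(2\omega R)$. By Fatou's lemma, each rate satisfies
\begin{equation}\label{plateau}
\liminf_{\gamma\to\infty}\Gamma\ge\frac{|{\bf d}_t|^2}{2\pi^2R^3}
\int_0^{\omega_1}\frac{d\omega}\omega\,
\im\Big[Y_w-\frac{\omega R}4+\frac1{2\omega R}\Big]^{-1}
\end{equation}
for any fixed $\omega_1\le\omega_c$. For large $N$,
$Y_w\simeq-i\sqrt{m_z/m_t}$ tends to zero along a ray in the lower half
plane. The integrand then has a Lorentzian peak at $\omega=\sqrt2/R$, where
$dY/d\omega=R/2$, and the area of this peak tends to $\sqrt2\pi$. The lower
bound therefore meets the upper bound. In SI units,
\begin{equation}\label{ultra}
\boxed{\;\lim_{\gamma\to\infty}\sup\Gamma_\uparrow
=\lim_{\gamma\to\infty}\sup\Gamma_\downarrow(\omega_c)
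=\frac{|{\bf d}_t|^2}{\sqrt2\,\pi\varepsilon_0\hbar R^3}\;}
\end{equation}
Here $\omega_c$ may be any fixed frequency above $\sqrt2c/R$, or it may grow
to infinity more slowly than $\gamma$.

The optimal wall enforces $E_\varphi=H_\varphi=0$; it is the soft surface of
antenna theory~\cite{Kildal}. Equation~(\ref{plateau}) shows that, even for
one fixed wall, the laboratory lifetime stays bounded instead of growing like
$\gamma$. Isotropic media also show this effect. For $m_z=m_t$ and
$N\to\infty$ one has $Y_w\to-i$, and Eq.~(\ref{plateau}) with large
$\omega_1$ gives the fraction $(2/\pi)\ln(1+\sqrt2)\approx0.56$ of the value
(\ref{ultra}).

Some limitations should be noted. First, the cutoff in $\Gamma_\downarrow$
cannot be removed. A perfectly conducting pipe is invariant under boosts along
its axis, and the decay rate in it diverges as $\omega_0$ approaches a
waveguide threshold from above~\cite{Kleppner}. The quanta responsible have
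the laboratory frequency $\gamma\omega_0=\omega_D/(1+v)$, so the range
$\omega_c<\omega_D/2$ of Eq.~(\ref{Cdown}) is asymptotically the largest
possible. Second, like the rate of Ref.~\cite{SAM}, the quantities
(\ref{rates}) are of second order in the dipole moment. They serve as rate
constants when they are small compared with $\omega_0/\gamma$ and with the
bandwidth of the field seen by the atom. The higher-order processes that
govern quantum friction at low speed~\cite{Intravaia} are not bounded here.
Third, the medium is assumed to have a local response and to be uniform along
the trajectory, so gratings are excluded.

\section{Conclusions}\label{S6}
We have shown that causality and passivity limit the transition rates of a
moving atom independently of the material around it. After a rescaling of the
field components, the Green tensor becomes a Herglotz function along the
Doppler line, and the empty region around the trajectory supplies a family of
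sum rules. For a longitudinal dipole, they determine the optimal excitation
rate at all speeds, and a plasma shell on a magnetic wall approaches it. For
a general dipole, they bound the excitation rate and the low-frequency decay
rate. These bounds become exact in the ultrarelativistic limit, where a soft
wall approaches them. At finite speed, the bounds for a transverse dipole are
not claimed to be optimal. Their best values, and the best ultrarelativistic
constant among isotropic media, remain to be found.

\end{document}
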